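\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{index}
\newcommand{\red}{\mathrm{red}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The equivariant Callias index is a localised coarse index:\\
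a proof by factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Callias-type operator $D$ that commutes with a proper action by a unimodular
locally compact group $G$ has two indices in $K_0(C^*_{\red}(G))$. One is
defined by an operator $F = D(D^2+f)^{-1/2}$ on a Hilbert module, the other by
a normalising function of $D$ and a localised Roe algebra. Guo, Hochs and
Mathai proved that they are equal. We give a short proof of their theorem. One
averaging estimate shows that the localised Roe algebra is the algebra of
compact operators on the Hilbert module. The operator $F$ is then the product
of a normalising function of $D$ and an explicit invertible operator. The
argument needs no slices, Schwartz kernels, direct limits or homotopies, and it
also shows that both indices are well-defined.
\end{abstract}

\tableofcontents

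\section{Introduction}

\subsection*{Background}

A Dirac operator on a noncompact manifold can often be made Fredholm by adding
a potential. The study of such operators began with Callias \cite{Callias}.
Bunke \cite{Bunke} placed their indices in $K$-theory by means of the operator
$F = D(D^2+f)^{-1/2}$, where $f$ is a compactly supported function that makes
$D^2+f$ invertible. Guo \cite{Guo} carried this over to proper actions by a
group $G$, and obtained an index $\ind_G^C(D) \in K_0(C^*_{\red}(G))$.

Roe \cite{Roe16} took a different approach to operators that are invertible
away from a subset, based on an ideal in the Roe algebra. Guo, Hochs and Mathai
\cite{GHM} made this approach equivariant for unimodular locally compact
groups, which led to a second index
$\ind_G^{\loc}(D) \in K_0(C^*_{\red}(G))$. (They treat the maximal completion
in \cite{GHM2}.) Their comparison theorem, Theorem 4.2 in \cite{GHM}, is the
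equality
\begin{equation}\label{eq main}
\ind_G^{\loc}(D) = \ind_G^C(D)
\end{equation}
for Callias-type operators.

The only earlier proof of \eqref{eq main} that we know of is the original one.
It first trivialises $L^2(E)\otimes L^2(G)$ over cocompact sets, using Palais'
slice theorem and measurable sections. Elements of the Roe algebra are then
approximated by series of continuous kernels, and a direct limit takes care of
non-cocompact spaces. Finally, the two operators are joined by a path along
which both the normalising function and the potential vary. Roe's localisation
lemma and Guo's Fredholm theorem are quoted on the way.

\subsection*{Results}

We prove \eqref{eq main} in its full generality (Theorem \ref{thm main}). There
are three steps.
\begin{enumerate}
\item Every operator in the algebraic localised Roe algebra is the average over
$G$ of a compact operator. The average of a rank one operator is a rank one
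operator on a Hilbert module $\cE$. So the localised Roe algebra equals
$\cK(\cE)$ (Proposition \ref{prop Roe K}).
\item A Callias-type operator satisfies $D^2+f_0\geq c^2$, with $f_0$
cocompactly supported. Put $b_0(x) = x/\max(|x|,c)$ and $\phi = 1-b_0^2$. Then
\[
0\leq c^2\phi(D)^3 \leq \phi(D)f_0\phi(D) \in \cK(\cE),
\]
so $b_0(D)$ is Fredholm (Proposition \ref{prop gap}).
\item We have
\[
F = b_0(D)S, \qquad S = b_0(D)F + c\,\phi(D)(D^2+f)^{-1/2},
\]
and $S$ is even and invertible (Theorem \ref{thm factor}). So $F$ and $b_0(D)$
have the same index.
\end{enumerate}
The potential is used only to produce $f_0$. Hence the proof also applies, for
example, to Dirac operators whose curvature term is uniformly positive outside
a cocompact set.

We take definitions from \cite{GHM} and \cite{Guo}, but we use none of the
results of those papers or of \cite{Roe16}. The inputs are the basic theory of
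Hilbert modules and the classical facts (K1), (K2) and (D1)--(D3) stated below.

\subsection*{Sources of the argument}

For cocompact actions by discrete groups, the first step is due to Roe
\cite{Roe02}; for semisimple Lie groups, see also Subsection 3.3 in \cite{HW}.
We realise $\cE$ as a space of operators defined on $L^2(G)$. This device comes
from Meyer's treatment \cite{Meyer} of Rieffel's generalised fixed point
algebras \cite{Rieffel}. Averages of compactly supported operators are used by
Kasparov in Section 5 of \cite{Kasparov}, and also in Guo's Rellich lemma
\cite{Guo} and in Subsection 5.4 of \cite{GHM}.

The conclusion of the second step is the case we need of Lemma 2.3 in
\cite{Roe16}, in equivariant form. Describing Fredholm operators on Hilbert
modules by a gap in the essential spectrum is standard; see \cite{Ebert, Wahl}.

Invertible factors are already discarded in Subsection 6.4 of \cite{GHM},
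within the homotopy argument. The point of the third step is that a single
factor takes us all the way from $F$ to $b_0(D)$, and that there is a formula
for it in terms of adjointable operators. Its invertibility can then be checked
on a Hilbert space, a familiar use of spectral permanence (see for example
Proposition 1 in \cite{LP}).

\subsection*{Outline of this paper}

Sections \ref{sec prelim} and \ref{sec indices} contain the definitions of the
algebras and of the two indices. The comparison is stated in Section
\ref{sec results}. The first step is carried out in Section \ref{sec pf Roe},
and the other two in Section \ref{sec pf main}.

\section{Localised Roe algebras and Hilbert modules}\label{sec prelim}

Let $G$ be a unimodular locally compact group with Haar measure $dg$, and put
$A := C^*_{\red}(G)$. The group acts on $L^2(G)$ by left translations. We
represent $A$ faithfully on $L^2(G)$ by the right-regular representation
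\[
(\rho(a)u)(g) = \int_G a(g^{-1}h)u(h)\,dh, \qquad a \in C_c(G).
\]
Inner products are linear in the second entry. The two propositions in this
section are proved in Section \ref{sec pf Roe}.

\subsection{Modules and Roe algebras}

Let $X$ be a locally compact Hausdorff space with a proper $G$-action. By a
\emph{module over $X$} we mean a Hilbert space $H$ with a unitary
representation of $G$ and a nondegenerate, covariant representation of
$C_0(X)$. The latter extends to bounded Borel functions, such as indicator
functions $\one_Y$. The \emph{compactly supported} vectors form the dense
subspace $H_c := \bigcup_K \one_K H$, where $K\subset X$ runs over the compact
sets. For $\xi,\eta\in H_c$ and $a \in C_c(G)$, set
\[
\langle \xi,\eta\rangle(g) := (\xi,g\eta), \qquad
\xi\cdot a := \int_G a(g)g^{-1}\xi\,dg.
\]
By properness, $\langle\xi,\eta\rangle \in C_c(G)$. Completing $H_c$ gives a
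Hilbert $A$-module $\cE(H)$. (Positivity of the inner product follows from
\eqref{eq L} below.) We write $\cL$ and $\cK$ for adjointable and compact
operators.

\begin{definition}\label{def Roe}
Suppose that $X$ is a proper metric space and that the action is isometric.
Consider the $G$-equivariant operators $T\in\cB(H)$ such that
\begin{itemize}
\item $T$ is \emph{locally compact}: $\varphi T$ and $T\varphi$ are compact for
all $\varphi\in C_0(X)$;
\item $T$ has \emph{finite propagation}: for some $r>0$, we have
$\varphi_1T\varphi_2=0$ whenever $d(\supp\varphi_1,\supp\varphi_2)>r$;
\item $T = \one_YT\one_Y$ for some closed, invariant, cocompact $Y\subset X$.
\end{itemize}
Their norm closure is the \emph{localised equivariant Roe algebra}
$C^*(X;H)^G_{\loc}$.
\end{definition}

This is the algebra of Subsection 2.3 in \cite{GHM}. Indeed, the closed metric
neighbourhoods of a nonempty cocompact set are cocompact, and every cocompact
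set lies in one of them.

\begin{proposition}\label{prop Roe K}
There is a faithful unital representation
$\pi\colon\cL(\cE(H))\to\cB(H)$ with the following property.
\begin{enumerate}
\item[(a)] If $\xi,\eta\in H_c$ and $T\xi=\eta$ in $\cE(H)$, then
$\pi(T)\xi=\eta$ in $H$.
\end{enumerate}
In the setting of Definition \ref{def Roe}, moreover,
\begin{enumerate}
\item[(b)] the image of $\pi$ contains all bounded, equivariant operators with
finite propagation;
\item[(c)] $\pi(\cK(\cE(H))) = C^*(X;H)^G_{\loc}$.
\end{enumerate}
\end{proposition}

We will usually identify $\cL(\cE(H))$ with its image under $\pi$.

\subsection{The map to $K_0(C^*_{\red}(G))$}\label{sec Morita}

We use two standard facts from $K$-theory; see for example \cite{Exel}.
\begin{enumerate}
\item[(K1)] The inclusion of a full corner in a $C^*$-algebra induces an
isomorphism on $K$-theory.
\item[(K2)] Let $\cE = \cE_+\oplus\cE_-$ be a graded Hilbert module, and let
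$T\in\cL(\cE)$ be odd and invertible modulo $\cK(\cE)$. The boundary map,
applied to $T_+\colon\cE_+\to\cE_-$, gives a class
$\partial[T]\in K_0(\cK(\cE))$. This class is natural, additive for direct
sums, and zero if $T_+$ is invertible. It is unchanged if $T_+$ is perturbed by
a compact operator or composed with an invertible one.
\end{enumerate}
For every Hilbert $A$-module $\cE$, the algebras $\cK(\cE)$ and $A$ are corners
in $\cK(\cE\oplus A)$, and $A$ is a full corner. The \emph{Morita map} of $\cE$
is
\begin{equation}\label{eq mu}
K_0(\cK(\cE))\to K_0(\cK(\cE\oplus A)) \cong K_0(A).
\end{equation}
If $\cE$ is full, then both corners are full, and this map is an isomorphism.
For $\cE=\cE(H)$ we denote it by $\mu_H$.

Now let $M$ be a complete Riemannian manifold with a proper, isometric
$G$-action, and $E\to M$ a nonzero Hermitian $G$-vector bundle. Both $L^2(E)$
and
\[
H_M := L^2(E)\otimes L^2(G)
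\]
are modules over $M$. Here $G$ acts on both factors of $H_M$, and $C_0(M)$ on
the first. Write $C^*(M)^G_{\loc} := C^*(M;H_M)^G_{\loc}$. If $H_0\neq 0$ is a
Hilbert space with trivial $G$-action, then we view $L^2(G)\otimes H_0$ as a
module over $G$.

\begin{proposition}\label{prop ident}
The map $\mu_{H_M}\colon K_0(C^*(M)^G_{\loc})\to K_0(A)$ is an isomorphism.

Furthermore, suppose that $Y\subset M$ is closed, invariant and cocompact, and
that $\Psi\colon L^2(G)\otimes H_0\to\one_YH_M$ is an equivariant unitary that
restricts to a bijection between the spaces of compactly supported vectors.
Then the homomorphism
\begin{equation}\label{eq Psi}
A\otimes\cK(H_0)\to C^*(M)^G_{\loc}, \qquad
a\otimes k\mapsto\Psi(\rho(a)\otimes k)\Psi^*,
\end{equation}
induces the inverse of $\mu_{H_M}$ on $K_0(A\otimes\cK(H_0)) = K_0(A)$.
\end{proposition}

The second part serves only to check that $\mu_{H_M}$ is the identification of
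$K$-theory groups made in \cite{GHM}. That identification is given by the maps
\eqref{eq Psi}, for increasing $Y$, with the following $\Psi$ (Subsections 5.1,
5.4 and 6.2 there). The set $Y$ is divided into finitely many pieces
$G\times_{K_i}Y_i$, with $K_i$ and $Y_i$ compact. On each piece, $\Psi$ is the
pullback along a bijection
\[
(G\times_{K_i}Y_i)\times G\to G\times (K_i\backslash G)\times Y_i
\]
whose first component sends $([g,y],h)$ to a point of $gK_i$. So this $\Psi$
matches compactly supported vectors, and the proposition applies to it.

\begin{remark}
Some condition on $\Psi$, beyond preserving finite propagation and local
compactness of equivariant operators, is needed to fix the identification. Take
$G=\langle t,r\mid r^2=1,\ rtr=t^{-1}\rangle$, and let $\varepsilon$ be the
character with $\varepsilon(t)=1$ and $\varepsilon(r)=-1$. The equivariant
unitary $U=\sign(i\rho(t)-i\rho(t)^{-1})$ satisfies
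$U\rho(g)U^*=\varepsilon(g)\rho(g)$. On equivariant operators, conjugation by
$U\otimes 1$ is therefore conjugation by the function $\varepsilon$, and
preserves both properties. But it interchanges the distinct classes
$[(1\pm r)/2]\in K_0(A)$.
\end{remark}

\section{The two indices}\label{sec indices}

\subsection{The operators}\label{sec ops}

From now on, $E$ carries an invariant $\mathbb{Z}_2$-grading. Let $D$ be an
odd, equivariant, symmetric, first order elliptic differential operator on $E$,
whose principal symbol is bounded on unit covectors. The following facts are
classical; see \cite{Chernoff} for the first, and Sections 10.3 and 10.5 of
\cite{HR} for the others.
\begin{enumerate}
\item[(D1)] The operators $D$ and $D^2$ on $\Gamma_c^\infty(E)$ are essentially
self-adjoint in $L^2(E)$.
\item[(D2)] If $\psi\in C_b(\R)$ has compactly supported distributional Fourier
transform, then $\psi(D)$ has finite propagation.
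\item[(D3)] If $\psi\in C_0(\R)$, then $\psi(D)$ is locally compact.
\end{enumerate}
Functions of $D$ are always formed on the Hilbert space $L^2(E)$.

We assume that there are a constant $c>0$ and a real, continuous, invariant,
cocompactly supported function $f_0$ on $M$ such that
\begin{equation}\label{eq lower}
D^2+f_0\geq c^2 \quad\text{on }\Gamma_c^\infty(E)\subset L^2(E).
\end{equation}

\begin{example}\label{ex Callias}
A \emph{Callias-type operator} is an operator $D=\tilde D+\Phi$, where
$\tilde D$ is of Dirac type and $\Phi$ is a bundle endomorphism, both odd,
symmetric and equivariant. One requires that
$Q:=\tilde D\Phi+\Phi\tilde D+\Phi^2$ is a bundle endomorphism, with
$Q\geq c^2$ outside a cocompact set $Z$. We may take $Z$ to be closed and
nonempty. As $Q$ is continuous and invariant, there is a $C\geq0$ such that
$Q+C\geq c^2$ on $Z$. Since $D^2=\tilde D^2+Q$, the inequality \eqref{eq lower}
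holds for $f_0=C\max(0,1-d(\,\cdot\,,Z))$.
\end{example}

Set $\cE:=\cE(L^2(E))$. By Proposition \ref{prop Roe K}, we have
$\cK(\cE)=C^*(M;L^2(E))^G_{\loc}$.

\subsection{The localised coarse index}

A \emph{normalising function} is a continuous, odd, nondecreasing function
$b$ on $\R$ with $\lim_{x\to\infty}b(x)=1$. One example is
\[
b_0(x):=\frac{x}{\max(|x|,c)}.
\]

\begin{proposition}\label{prop gap}
Let $b$ be a normalising function. Then $b(D)\in\cL(\cE)$, and
\begin{enumerate}
\item[(a)] if $b=1$ on $[c,\infty)$, then $1-b(D)^2\in\cK(\cE)$;
\item[(b)] if $1-b(D)^2\in\cK(\cE)$, then $b(D)-b_0(D)\in\cK(\cE)$.
\end{enumerate}
\end{proposition}

The proof is in Subsection \ref{sec gap}. Fix any normalising function $b$ with
$1-b(D)^2\in\cK(\cE)$. Let $\chi$ be a cutoff function on $M$, so that
$\int_G\chi(gm)^2\,dg=1$ for all $m\in M$. The formula
$(js)(m,g)=\chi(g^{-1}m)s(m)$ defines an equivariant isometry
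$j\colon L^2(E)\to H_M$ that commutes with $C_0(M)$. Let $b(D)\oplus1$ be the
operator equal to $jb(D)j^*$ on the image of $j$, and to $1$ on its orthogonal
complement.

\begin{definition}[Definition 3.6 in \cite{GHM}]
The \emph{localised equivariant coarse index} of $D$ is
\[
\ind_G^{\loc}(D):=\mu_{H_M}\bigl(\partial[b(D)\oplus1]\bigr)\quad\in K_0(A).
\]
\end{definition}

In the presence of a grading, the summand $1$ stands for an identification of
the even and odd parts of the complement. It is invertible, so by (K2) it
contributes nothing, whichever identification is used:
\begin{equation}\label{eq plus one}
\partial[b(D)\oplus1]=(\Ad j)_*\partial[b(D)], \qquad (\Ad j)(T):=jTj^*.
\end{equation}
In \cite{GHM}, the boundary map may be formed in any $C^*$-algebra that
contains the Roe algebra as an ideal. Every such algebra maps to the multiplier
algebra $\cL(\cE(H_M))$, so by naturality the result is the same.

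\subsection{The Callias index}

The estimate \eqref{eq bounds} below shows that $\Gamma_c^\infty(E)$ is dense
in $\cE$. So $\cE$ is the Hilbert module used in \cite{Guo} and in Subsection
4.1 of \cite{GHM}. There one chooses a real, continuous, invariant, cocompactly
supported function $f$ such that the closure of $D^2+f$ on $\cE$ has a positive
inverse $R\in\cL(\cE)$, and forms the odd operator
\[
F:=DR^{1/2}=D(D^2+f)^{-1/2}\quad\in\cL(\cE).
\]
Since $D$ is symmetric on $\cE$, we have for all $s\in\Gamma_c^\infty(E)$,
\begin{equation}\label{eq RF}
R(D^2+f)s=s, \qquad F^*s=R^{1/2}Ds.
\end{equation}
These identities are all we use about $R\geq 0$ and $F$. Remark \ref{rem exist}
gives a direct proof that adjointable operators satisfying them exist. We will
see in Section \ref{sec results} that $F$ is invertible modulo $\cK(\cE)$.

\begin{definition}[\cite{Guo}; Definition 4.1 in \cite{GHM}]
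The \emph{equivariant Callias index} of $D$ is
\[
\ind_G^C(D):=\mu_{L^2(E)}(\partial[F])\quad\in K_0(A).
\]
\end{definition}

\section{Results}\label{sec results}

Let $D$ be as in Subsection \ref{sec ops}. By Example \ref{ex Callias}, this
includes all Callias-type operators. The operators that define the two indices
are related as follows.

\begin{theorem}\label{thm factor}
The operator
\begin{equation}\label{eq S}
S:=b_0(D)F+c\bigl(1-b_0(D)^2\bigr)R^{1/2}
\end{equation}
is an even, invertible element of $\cL(\cE)$, and $F=b_0(D)S$.
\end{theorem}

Together with Proposition \ref{prop gap}(a), this recovers Guo's result that
$F$ is invertible modulo $\cK(\cE)$. It also yields the theorem of Guo, Hochs
and Mathai.

\begin{theorem}\label{thm main}
For all choices of $b$, $\chi$ and $f$,
\[
\ind_G^{\loc}(D)=\ind_G^C(D)\quad\in K_0(C^*_{\red}(G)).
\]
\end{theorem}

Both theorems are proved in Subsection \ref{sec factor}. If $M/G$ is compact,
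then one can take $f=f_0=1$ and $c=1$. The right hand side is then the image of
$D$ under the analytic assembly map, and we obtain Corollary 4.3 in \cite{GHM}.

\section{Proofs of the properties of localised Roe algebras}\label{sec pf Roe}

\subsection{An averaging estimate}

Let $H$ be a module over $X$, and let $K\subset X$ be compact. By properness,
\[
v_K:=\vol\{g\in G;\ gK\cap K\neq\emptyset\}<\infty.
\]
If $x\in g_0K$ and $x\in gK$, then $g_0^{-1}gK$ meets $K$. Hence
$\int_G\one_{gK}(x)\,dg\leq v_K$ for all $x\in X$. So the operator
\[
W_K\colon H\to L^2(G)\otimes H, \qquad (W_K\eta)(g):=\one_Kg^{-1}\eta,
\]
satisfies $\|W_K\eta\|^2=\int_G(\eta,\one_{gK}\eta)\,dg\leq v_K\|\eta\|^2$.

For $\xi\in\one_KH$, $u\in L^2(G)$ and $B=\one_KB\one_K\in\cB(H)$, define
\begin{align*}
L_\xi u&:=W_K^*(u\otimes\xi)=\int_Gu(g)\,g\xi\,dg,\\
\Av(B)&:=W_K^*(1\otimes B)W_K=\int_GgBg^{-1}\,dg.
\end{align*}
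The integrals converge weakly, and show that neither operator depends on $K$.
We have
\begin{equation}\label{eq bounds}
\|L_\xi\|\leq v_K^{1/2}\|\xi\|, \qquad \|\Av(B)\|\leq v_K\|B\|.
\end{equation}
For $\xi,\eta\in H_c$ and $a\in C_c(G)$,
\begin{equation}\label{eq L}
L_\xi^*L_\eta=\rho(\langle\xi,\eta\rangle), \qquad
L_{\xi\cdot a}=L_\xi\rho(a), \qquad
L_\xi L_\eta^*=\Av\bigl(\xi(\eta,\cdot\,)\bigr).
\end{equation}
The first equality holds because $(g\xi,h\eta)=\langle\xi,\eta\rangle(g^{-1}h)$.
For the second, substitute $gh$ for $g$ in
$\iint u(g)a(h)gh^{-1}\xi\,dg\,dh$. The third is immediate from the expressions
in terms of $W_K$.

By the first two equalities, the map $\xi\mapsto L_\xi$ identifies $\cE(H)$
with the norm closure of $\{L_\xi;\ \xi\in H_c\}$ in $\cB(L^2(G),H)$. The inner
product becomes $\rho(\langle x,y\rangle)=x^*y$. We use this identification in
the rest of the paper.

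\subsection{Proof of Proposition \ref{prop Roe K}}

If $(u_i)$ is an approximate identity in $C_c(G)$, then $L_\xi u_i\to\xi$ for
all $\xi\in H_c$. So the isometry
\[
\cE(H)\otimes_\rho L^2(G)\to H, \qquad x\otimes u\mapsto x(u),
\]
is unitary. Let $\pi(T)\in\cB(H)$ correspond to $T\otimes1$. It is
characterised by
\[
\pi(T)\circ x=Tx \quad\text{for all }x\in\cE(H).
\]
In particular, $\pi$ is faithful. If $TL_\xi=L_\eta$, then
$\pi(T)L_\xi u_i=L_\eta u_i$, and (a) follows in the limit.

If $T\in\cB(H)$ is equivariant and has finite propagation, then $T$ and $T^*$
preserve $H_c$. Also, $T\circ L_\xi=L_{T\xi}$ and $T^*\circ L_\xi=L_{T^*\xi}$.
So composition with $T$ is an adjointable operator on $\cE(H)$, which $\pi$
maps to $T$. This proves (b).

The rank one operator $x\mapsto\xi\cdot\langle\eta,x\rangle$ on $\cE(H)$ is
mapped by $\pi$ to $L_\xi L_\eta^*$. Compact operators on $\one_KH$ are norm
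limits of finite rank operators on that space. So by \eqref{eq bounds} and
\eqref{eq L}, the algebra $\pi(\cK(\cE(H)))$ is the closure of
\begin{equation}\label{eq averages}
\{\Av(B);\ B\text{ is compact, and }B=\one_KB\one_K
\text{ for some compact }K\subset X\}.
\end{equation}
To prove (c), we check that \eqref{eq averages} consists of exactly the
operators in Definition \ref{def Roe}.

An operator $\Av(B)$ in \eqref{eq averages} is equivariant, has propagation at
most $\diam(K)$, and is supported on $Y=GK$. For $\varphi\in C_c(X)$, the
compact operators $\varphi\,gBg^{-1}$ and $gBg^{-1}\varphi$ are norm-continuous
in $g$, and vanish for $g$ outside a compact set. Their integrals are therefore
compact, so $\Av(B)$ is locally compact.

Conversely, let $T$ and $Y$ be as in Definition \ref{def Roe}. As $Y/G$ is
compact, there is a nonnegative $\tau_0\in C_c(X)$ such that
$w(x):=\int_G\tau_0(g^{-1}x)\,dg\geq1$ for $x\in Y$. Then
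$\tau:=\tau_0/\max(w,1)\in C_c(X)$ satisfies $\int_G\tau(g^{-1}x)\,dg=1$ for
$x \in Y$. The operator $B:=T\tau$ is compact, because $T$ is locally compact.
It equals $\one_KB\one_K$ for a compact set $K$, because $T$ has finite
propagation. And
\[
\Av(B)=T\one_Y\int_Gg\tau g^{-1}\,dg=T. \eqno\square
\]

\subsection{Proof of Proposition \ref{prop ident}}

\begin{lemma}\label{lem nat}
Let $H$ and $H'$ be modules, over possibly different spaces. Let
$V\colon H\to H'$ be an equivariant isometry with $VH_c\subset H'_c$ and
$V^*H'_c\subset H_c$. Then $\Ad V$ maps $\cK(\cE(H))$ into $\cK(\cE(H'))$, and
$\mu_{H'}\circ(\Ad V)_*=\mu_H$.
\end{lemma}
\begin{proof}
We have $VL_\xi=L_{V\xi}$ and $V^*L_\eta=L_{V^*\eta}$, so composition with $V$
is an adjointable isometry $\cE(H)\to\cE(H')$. The homomorphism
\[
\Ad(V\oplus1)\colon\cK(\cE(H)\oplus A)\to\cK(\cE(H')\oplus A)
\]
is $\Ad V$ on the first corner and the identity on the second. Now apply the
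definition \eqref{eq mu}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop ident}]
Let $s\in\Gamma_c^\infty(E)$ be a unit vector, and let $u\in C_c(G)$ be
nonnegative with integral $1$. Then
\[
\langle s\otimes u,s\otimes u\rangle(g)=(s,gs)(u,gu).
\]
The second factor is nonnegative and has integral $1$ over $G$. The first
factor tends to $1$ as $g\to e$. So as $\supp u$ shrinks to $\{e\}$, these
inner products form an approximate identity for $A$. Hence $\cE(H_M)$ is full,
and $\mu_{H_M}$ is an isomorphism.

For $v\in C_c(G)$ and $h\in H_0$, we have
$L_{v\otimes h}u=\rho(\check v)u\otimes h$, where $\check v(g)=v(g^{-1})$. By
\eqref{eq bounds}, these elements span a dense subspace of
$\cE(L^2(G)\otimes H_0)$. So this is the standard module $A\otimes H_0$. Its
compact operators are represented as $\rho(A)\otimes\cK(H_0)$, and its Morita
map is the stabilisation isomorphism. The second claim is now Lemma
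\ref{lem nat}, applied to $\Psi$ viewed as an isometry into $H_M$.
\end{proof}

\section{Comparing the indices}\label{sec pf main}

We view $\cL(\cE)$ as a unital $C^*$-subalgebra of $\cB(L^2(E))$ via $\pi$.
Then positivity and invertibility in $\cL(\cE)$ can be tested on $L^2(E)$.

\subsection{Proof of Proposition \ref{prop gap}}\label{sec gap}

Let $k$ be a Schwartz function on $\R$ with integral $1$ and compactly
supported Fourier transform, and put $k_n(x)=nk(nx)$. If $\psi$ is bounded and
uniformly continuous, then $\psi_n:=\psi*k_n$ converges to $\psi$ uniformly.
The operators $\psi_n(D)$ are equivariant, and have finite propagation by (D2).
So $\psi(D)\in\cL(\cE)$ by Proposition \ref{prop Roe K}(b). In particular,
$b(D)\in\cL(\cE)$.

If $\psi\in C_0(\R)$, then $\psi_n\in C_0(\R)$. So $f_0\psi_n(D)$ is locally
compact by (D3), has finite propagation, and is supported within a bounded
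distance of $\supp f_0$. By Proposition \ref{prop Roe K}(c), it follows that
$f_0\psi(D)\in\cK(\cE)$.

Now let $\phi(x):=1-b_0(x)^2=\max(0,1-x^2/c^2)$. By (D1), the inequality
\eqref{eq lower} extends to $\dom(D^2)$, which contains the image of $\phi(D)$.
Therefore,
\[
0\leq c^2\phi(D)^3=\phi(D)(c^2-D^2)\phi(D)\leq\phi(D)f_0\phi(D).
\]
The right hand side vanishes in $\cL(\cE)/\cK(\cE)$, and hence so does
$\phi(D)^3$.

The closed ideal $\{\psi\in C_0(\R);\ \psi(D)\in\cK(\cE)\}$ consists of all
functions that vanish on some closed set $\Sigma\subset\R$. It contains
$\phi^3$, so $\Sigma$ is disjoint from $(-c,c)$. This proves (a). If
$1-b(D)^2\in\cK(\cE)$, then $b^2=1$ on $\Sigma$. So $b=\sign=b_0$ on $\Sigma$,
which proves (b). \hfill$\square$

\subsection{Proofs of Theorems \ref{thm factor} and \ref{thm main}}
\label{sec factor}

\begin{proof}[Proof of Theorem \ref{thm factor}]
We first identify $R$ and $F$ as operators on $L^2(E)$. The function $f$ is
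bounded, so by (D1) the operator $P:=D^2+f$ on $L^2(E)$ is self-adjoint, with
core $\Gamma_c^\infty(E)$. By \eqref{eq RF} and Proposition
\ref{prop Roe K}(a), we have $RPs=s$ on this core, and hence on $\dom(P)$. So
$\|s\|\leq\|R\|\,\|Ps\|$. Being self-adjoint, $P$ is then invertible, and
$P^{-1}=R\geq0$.

The graph norms of $P^{1/2}$ and $D$ are equivalent on their common core
$\dom(D^2)$, so $\dom(P^{1/2})=\dom(D)$. For $s\in\Gamma_c^\infty(E)$ and
$\eta\in L^2(E)$, the second identity in \eqref{eq RF} reads
$F^*\circ L_s=R^{1/2}\circ L_{Ds}$. Evaluating it on an approximate identity
gives $F^*s=P^{-1/2}Ds$ in $L^2(E)$, so that
\[
(s,F\eta)=(P^{-1/2}Ds,\eta)=(s,DP^{-1/2}\eta).
\]
Thus $F=DP^{-1/2}$ on $L^2(E)$.

Let $q(x):=\max(|x|,c)$. Considering $|x|\leq c$ and $|x|\geq c$ separately, we
see that
\[
q(x)=b_0(x)x+c\bigl(1-b_0(x)^2\bigr), \qquad b_0(x)q(x)=x.
\]
By the first equality, the operator $S\in\cL(\cE)$ in \eqref{eq S} equals
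\[
S=q(D)P^{-1/2}.
\]
By the second, $b_0(D)S=F$. The operator $P^{-1/2}$ is an even bijection from
$L^2(E)$ onto $\dom(D)$, and $q(D)$ is an even bijection from $\dom(D)$ onto
$L^2(E)$. So $S$ is even and invertible on $L^2(E)$, and hence in $\cL(\cE)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Proposition \ref{prop gap}(b), Theorem \ref{thm factor} and (K2),
\[
\partial[b(D)]=\partial[b_0(D)]=\partial[b_0(D)S]=\partial[F]
\quad\in K_0(\cK(\cE)).
\]
The isometry $j$ and its adjoint commute with $C_0(M)$, so they preserve
compact supports. By \eqref{eq plus one} and Lemma \ref{lem nat},
\[
\ind_G^{\loc}(D)=\mu_{H_M}\bigl((\Ad j)_*\partial[b(D)]\bigr)
=\mu_{L^2(E)}(\partial[F])=\ind_G^C(D). \qedhere
\]
\end{proof}

\begin{remark}\label{rem exist}
The definition of the Callias index presupposes that $R$ and $F$ exist in
$\cL(\cE)$. This too follows quickly from the above. Let $f$ be any function of
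the kind considered for which $P=D^2+f$ is positive and invertible on $L^2(E)$,
such as $f=f_0$. The operator
\[
N:=P(D^2+1)^{-1}=1+(f-1)(D^2+1)^{-1}
\]
lies in $\cL(\cE)$ and is bijective on $L^2(E)$. So
$R:=P^{-1}=(D^2+1)^{-1}N^{-1}$ and $DR=D(D^2+1)^{-1}N^{-1}$ lie in $\cL(\cE)$.
The bounded, equivariant operator $F:=DP^{-1/2}$ on $L^2(E)$ satisfies
\[
F\circ L_s=(DR)R^{1/2}\circ L_{Ps}, \qquad F^*\circ L_s=R^{1/2}\circ L_{Ds},
\]
for $s\in\Gamma_c^\infty(E)$. The right hand sides lie in $\cE$, so composition
with $F$ and with $F^*$ preserves $\cE$. Hence $F\in\cL(\cE)$, and
\eqref{eq RF} holds.
\end{remark}

\end{document}
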